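\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ent}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\gm}[1]{\langle #1\rangle}

\title{The Variable Hierarchy for the Games $\mu$-Calculus\\ Is Strict and Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-th level $\LL_n$ of the variable hierarchy for the games $\mu$-calculus consists of the parity games that are equivalent, over all complete lattices, to a game of entanglement at most $n$. Belkhir and Santocanale constructed games $G_n\in\LL_n\setminus\LL_{n-3}$. We prove that $G_n\notin\LL_{n-1}$, that three free variables suffice to separate all the levels while two do not, and that the level of a game is computable. We also show that the level differs from the least number of bound variables in an equivalent $\mu$-term. This number is computable too, and we determine which pairs of values the two invariants take. Finally, we prove that the level of a strongly synchronizing game is at least its entanglement minus one, and that this bound is optimal.
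\end{abstract}

\section{Introduction}

Berwanger, Gr\"adel and Lenzi \cite{BGL} proved that each additional fixed-point variable increases the expressive power of the modal $\mu$-calculus. Belkhir and Santocanale \cite{BS} took up the same question for the \emph{games $\mu$-calculus} \cite{AS}. The terms of this calculus are parity games with draw positions, and they are interpreted in all complete lattices. It describes the free $\mu$-lattices \cite{San}, so its hierarchies measure the expressive power of meets, joins and fixed points in the absence of any distributive law.

\medskip
Write $\sim$ for equivalence over all complete lattices, and $\Ent(H)$ for the entanglement \cite{BG} of the graph of a game $H$. There are two natural ways of counting variables:
\begin{align*}
\LL_n&=\{G\mid G\sim H\text{ for some game $H$ with }\Ent(H)\le n\},\\
\VV_n&=\{G\mid G\sim t\text{ for some $\mu$-term $t$ with at most $n$ names of bound variables}\}.
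\end{align*}
We have $\VV_n\subseteq\LL_n$. Let $\ell(G)$ and $\var(G)$ be the least $n$ such that $G\in\LL_n$ and $G\in\VV_n$, respectively. The main theorem of \cite{BS} says that $\LL_{n-3}\subsetneq\LL_n$. It is obtained by proving $\ell(G)\ge\Ent(G)-2$ for the \emph{strongly synchronizing} games, and by constructing such games $G_n$ of entanglement $n$. As far as we know these bounds have not been improved, and the question whether $\LL_{n-1}\subsetneq\LL_n$, raised there, has not been answered in the literature.

If the supply of free variables is unlimited, this question has a short answer. Meets and joins preserve $\LL_{n-1}$, and binding one variable sends $\LL_{n-1}$ into $\LL_n$. So if $\LL_{n-1}=\LL_n$, this class would contain every $\mu$-term, contrary to \cite{BS}. This argument locates no given game in the hierarchy, and it does not apply to a fixed set of free variables. We prove the following.
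\begin{enumerate}
\item $\ell(G_n)=\var(G_n)=n$ for every $n\ge1$.
\item Every strongly synchronizing game satisfies $\ell(G)\ge\Ent(G)-1$, and equality can occur.
\item The pairs $(\ell(G),\var(G))$ are exactly $(0,0)$ and the pairs $(m,n)$ with $1\le m\le n$.
\item All these pairs occur with three free variables. With two, only $(0,0)$ occurs.
\item Both $\ell(G)$ and $\var(G)$ are computable from $G$.
\end{enumerate}
The introduction of \cite{BS} identifies $\LL_n$ with $\VV_n$. By item 3, however, $\LL_1$ is contained in no $\VV_n$. The reason is that the priorities of a game need not follow the order in which its cycles are nested.

\medskip
Our starting point comes from \cite{BS}, which builds on \cite{SanAlt}. If $H\sim G$ and $G$ is strongly synchronizing, then playing the strategies for $G\le H$ and $H\le G$ against each other turns the edges of $G$ into paths of $H$. We replace these paths by the whole \emph{intervals} of positions of $H$ that lie between the two ends of an edge. The simulation can be resumed from any point of an interval, and it preserves the winner of infinite plays. The first property gives the exact levels and the second separates $\ell$ from $\var$. The use of Whitman's embedding \cite{Whit} to reduce the number of free variables was suggested in \cite{BS}; we prove that it preserves both invariants of every game. Decidability comes from expressing equivalence to a fixed game in monadic second-order logic (MSO) on finite trees.

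\medskip
Two questions remain open. We do not know the complexity of computing $\ell$ and $\var$. Also, our games with $\ell<\var$ are selected from an explicit family by an intermediate value argument, and we have no closed formula for $\var$ on this family.

\medskip
Section~\ref{s:games} recalls the calculus. Section~\ref{s:ent} gives two ways of comparing entanglements, and Section~\ref{s:sync} studies intervals. Section~\ref{s:constr} constructs the hard games, and Section~\ref{s:three} reduces their free variables to three. Section~\ref{s:dec} proves decidability and collects the results in Theorem~\ref{t:main}. Two verifications are left to the appendix.

\paragraph{Notation, preliminary definitions and elementary facts.}
Digraphs are finite and may have loops. A path may repeat vertices. It is \emph{simple} if it does not, and \emph{nonempty} if it has an edge. For a partial function $f$, we write $f(C)$ for the set of values that $f$ takes on $C$.

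A \emph{tree with back edges} is a rooted tree with additional edges from vertices to their ancestors; a vertex counts as its own ancestor. The targets of these edges are the \emph{returns}. A return $r$ is \emph{active} at $v$ if it is an ancestor of $v$ and receives a back edge from the subtree of $v$. The \emph{feedback} is the largest number of returns active at one vertex. We use three facts.
\begin{itemize}
\item An edge that leaves the subtree of $v$ ends in a return active at $v$.
\item Hence a nonempty closed path has a \emph{top}: a return on the path that is an ancestor of all its vertices.
\item The feedback is at most $n$ if and only if the returns can be given $n$ colours so that every back edge leads to the nearest ancestor of its target's colour. To find such a colouring, work from the root and give each return a colour different from those of the other returns active at it.
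\end{itemize}

\section{The Games $\mu$-Calculus}\label{s:games}

A \emph{game} $G$ is a digraph of positions and moves with an initial position, from which all positions are reachable. Each position is Eva's, Adam's, or a \emph{draw}. A draw position has no moves and is labelled by a variable, called a free variable of $G$. Every other position $g$ has a priority $\rho(g)\in\mathbb N$. Eva wins an infinite path if the largest priority occurring infinitely often is even, and Adam wins it otherwise. The game is \emph{bipartite} if no move joins two positions of the same player.

\paragraph{Semantics.}
Let $P$ be the set of positions and $d$ the largest priority. Given a complete lattice $L$ and a valuation of the variables, define $\Phi:(L^P)^{d+1}\to L^P$ as follows. At a draw position, $\Phi(Y_0,\dots,Y_d)$ is the value of the label. At a position $g$ of Eva (of Adam), it is the join (the meet) of the coordinates of $Y_{\rho(g)}$ at the successors of $g$. The vector of \emph{values} of the positions is the nested fixed point
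\[
\theta_dY_d.\cdots\theta_0Y_0.\,\Phi(Y_0,\dots,Y_d),
\]
where $\theta_i=\nu$ for even $i$ and $\theta_i=\mu$ for odd $i$. This is the vectorial form of the definition in \cite{AS,BS}; see \cite{AN} for the rules for manipulating such systems. The value of a position of Eva (of Adam) is the join (the meet) of the values of its successors.

For positions $g,h$, possibly of different games, $g\le h$ means that the inequality holds between their values for all $L$ and all valuations. We write $g\sim h$ if $g\le h\le g$. Games are compared through their initial positions. Substitution preserves equivalence, and two games with the same unfolding and the same winner on each infinite path are equivalent. Subdividing a move by a position of priority $0$ changes no value, so every game can be made bipartite.

\paragraph{The preorder.}
For bipartite $G$ and $H$, the game $\gm{G,H}$ is played by Mediator and Opponents on pairs $(g,h)$. A move is a move of $G$ (a \emph{left} move) or of $H$ (a \emph{right} move).
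\begin{itemize}
\item If $g$ is Eva's or $h$ is Adam's, then Opponents play. They may move on the left if $g$ is Eva's, and on the right if $h$ is Adam's.
\item A pair of draw positions with the same label also belongs to Opponents.
\item Otherwise Mediator plays. He may move on the left if $g$ is Adam's, and on the right if $h$ is Eva's.
\end{itemize}
A player who cannot move loses. Mediator wins an infinite play if its left projection is infinite and won by Adam, or its right projection is infinite and won by Eva.

\begin{theorem}[\cite{San}; see also \cite{AS,BS}]\label{t:complete}
Mediator wins $\gm{G,H}$ from $(g,h)$ if and only if $g\le h$.
\end{theorem}

Mediator's objective is a disjunction of two parity conditions, hence a Rabin condition. So he has a single positional strategy that wins from all these pairs \cite{Zie}.

\section{Entanglement and Simulations}\label{s:ent}

The entanglement game on a digraph $D$ is played by Thief against $k$ cops. Thief picks a vertex, and initially no vertex is occupied by a cop. In each round, with Thief at $v$, Cops replace the set $C$ of occupied vertices by a set $C'\subseteq C\cup\{v\}$ of size at most $k$. Thief must then follow an edge to a vertex outside $C'$. He wins if he can go on forever. The \emph{entanglement} $\Ent(D)$ is the least $k$ for which Cops win. (The original game \cite{BG} does not let cops retire; the two versions are equivalent \cite{BS}.) Vertices without successors do not affect $\Ent$. Subdividing edges does not increase it, since Cops may ignore the new vertices.

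\begin{theorem}[\cite{BG}]
If every vertex of $D$ is reachable from a root, then $\Ent(D)$ is the least feedback of a finite tree with back edges that unravels $D$ from this root.
\end{theorem}

A \emph{tree game} is a game whose graph is a tree with back edges, rooted at the initial position. It is \emph{ordered} if the priority of each return is the largest in its subtree. The syntax tree of a $\mu$-term, with back edges from bound occurrences to their binders, is an ordered tree game. Conversely, an ordered tree game is read as a $\mu$-term by taking the colours of the returns as names, and by binding each return with $\mu$ or $\nu$ according to its priority. Making a tree game bipartite preserves its feedback and keeps it ordered. Thus we have:

\begin{lemma}\label{l:tree}
$G\in\LL_n$ if and only if $G$ is equivalent to a bipartite tree game of feedback at most $n$. Likewise, $G\in\VV_n$ if and only if $G$ is equivalent to such a game that is ordered.
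\end{lemma}

Fix a number $k$ of cops. Call $(v,C)$ \emph{safe} if $v\notin C$ and Thief wins from $v$ when $C$ is occupied and Cops are to move. If $k<\Ent(D)$, some pair $(v,\emptyset)$ is safe. If $(v,C)$ is safe, then:
\begin{itemize}
\item[(S1)] for each $C'\subseteq C\cup\{v\}$ with $|C'|\le k$, there is an edge $(v,w)$ such that $(w,C')$ is safe;
\item[(S2)] $(v,C')$ is safe for each $C'\subseteq C$.
\end{itemize}
We shall also use that Thief can follow any simple path whose vertices after the first are free, because cops only land on the vertex where he stands.

\paragraph{Loose and tight simulations.}
The first of the following notions is a variant of the $\star$-weak simulations of \cite{BS}.

\begin{definition}
Let $D,H$ be digraphs and $f$ a partial function from the vertices of $H$ to those of $D$. Suppose that a nonempty set $F_v\subseteq f^{-1}(v)$ is given for each vertex $v$ of $D$. These data form
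\begin{itemize}
\item a \emph{loose simulation} of $D$ by $H$ if, for each edge $(u,v)$ and each $h\in F_u$, there is a path from $h$ to $F_v$ within $f^{-1}\{u,v\}$;
\item a \emph{tight simulation} if, moreover, this path can be chosen nonempty with all vertices but the last in $f^{-1}(u)$, and even in $F_u$ when $v=u$ or when $u$ has no loop.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:tight}
If there is a tight simulation of $D$ by $H$, then $\Ent(D)\le\Ent(H)$.
\end{theorem}

\begin{proof}
Let $k<\Ent(D)$. Thief plays on $H$ against $k$ cops in stages. At the start of a stage he stands at some $h\in F_u$, Cops occupy $C$ and are to move, and $(u,f(C))$ is safe in $D$. He can start the game in such a position.

Choose an edge $(u,v)$ with $(v,f(C))$ safe: the loop at $u$ if there is one, and otherwise an edge given by (S1). There is a nonempty path from $h$ to $F_v$ with all vertices but the last in $F_u$, and none of its vertices is occupied. Thief follows it as long as no cop lands. If he reaches its end, a new stage starts by (S2).

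Otherwise a cop lands at some $h'\in F_u$. The new occupied set $C'$ satisfies $u\in f(C')\subseteq f(C)\cup\{u\}$, and $h'$ is its only vertex in $f^{-1}(u)$. By (S1) there is an edge $(u,w)$ with $(w,f(C'))$ safe; in particular $w\ne u$. Take a simple path from $h'$ to $F_w$ with all vertices but the last in $f^{-1}(u)$. Its vertices after $h'$ are free, so Thief follows it to the end. The occupied set $C''$ then satisfies $f(C'')\subseteq f(C')$, and a new stage starts by (S2). Every stage contains a move, so Thief wins.
\end{proof}

\begin{theorem}\label{t:loose}
If there is a loose simulation of $D$ by $H$, then $\Ent(D)\le\Ent(H)+1$.
\end{theorem}

\begin{proof}
Let $k+1<\Ent(D)$. Safety will refer to $k+1$ cops on $D$, while Thief plays against $k$ cops on $H$. Suppose that Thief is to move from $h$, that $f(h)=v$, and that $C$ is occupied. Call this position a \emph{stop} if there are a safe pair $(v,A)$ and a simple path $\pi$ from $h$ to $F_v$, within the domain of $f$, such that:
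\begin{itemize}
\item[(a)] the set $A'=f(C)\cup f(\pi)$ is contained in $A\cup\{v\}$ and has at most $k+1$ elements;
\item[(b)] no vertex of $\pi$ or of $f^{-1}(v)$ is occupied, except possibly $h$.
\end{itemize}
If Thief starts in $F_v$ with $(v,\emptyset)$ safe, he is at a stop after the first move of Cops. It remains to lead him from each stop to a later one.

By (S1) there is an edge $(v,w)$ with $(w,A')$ safe, so $w\notin A'$. Let $\sigma$ be a simple path within $f^{-1}\{v,w\}$ from the end of $\pi$ to $F_w$. Let $\tau$ follow $\pi$ up to its first vertex on $\sigma$, and then follow $\sigma$. This path is simple and its vertices after $h$ are free. Thief follows $\tau$ until, after a move of Cops, either a cop stands in $f^{-1}(w)$ or he is at the end of $\tau$.

Let $h'$ be his position at that time, $C'$ the occupied set, and $\pi'$ the rest of $\tau$. Then $f(h')=w$. Hence $h'\ne h$, and $\pi'$ is a final part of $\sigma$. Condition (b) holds for $h'$, $w$ and $\pi'$, and $f(C')\cup f(\pi')\subseteq A'\cup\{w\}$. If $h'$ is occupied, then $f(C')\cup f(\pi')\subseteq f(C')\cup\{v\}$. If not, then $\pi'$ consists of $h'$ alone. In both cases the set has at most $k+1$ elements, so Thief is at a stop.
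\end{proof}

\section{Strongly Synchronizing Games}\label{s:sync}

\begin{definition}[\cite{BS}]
A game is \emph{strongly synchronizing} if the following conditions hold.
\begin{itemize}
\item It is bipartite, has no two opposite moves, and has no undirected cycle of length $3$ or $4$.
\item Whenever $g\le k$ for distinct positions $g,k$, either $k$ is Eva's and $k\to g$, or $g$ is Adam's and $g\to k$.
\end{itemize}
\end{definition}

In such a game, distinct comparable positions are adjacent. By bipartiteness, distinct positions are inequivalent, a condition that \cite{BS} lists separately.

Throughout this section $G$ is strongly synchronizing, $H$ is bipartite, and $H\sim G$. The \emph{core} of $G$ is the digraph induced on its non-draw positions. An edge $e$ of the core has an endpoint $e^-$ of Adam and an endpoint $e^+$ of Eva, and $e^-\le e^+$. For an edge $e$ and a vertex $v$ of the core, define sets of positions of $H$ by
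\[
I_e=\{h\mid e^-\le h\le e^+\},\qquad B_v=\{h\mid h\sim v\}.
\]
The sets $B_v$ are pairwise disjoint, and $B_v\subseteq I_e$ if $v$ is an endpoint of $e$. The next lemma is essentially in \cite{BS}.

\begin{lemma}\label{l:star}
For each $h$, the edges $e$ with $h\in I_e$ have a common endpoint. If $h\in B_v$, then $v$ is such an endpoint.
\end{lemma}

\begin{proof}
If $h\in I_e\cap I_{e'}$, then $e^-\le e'^+$ and $e'^-\le e^+$. If $e$ and $e'$ had no common endpoint, they would lie on a cycle of length $4$. In a graph without triangles, edges that meet pairwise have a common endpoint. Finally, if $e^-\le v\le e^+$ and $v$ is not an endpoint of $e$, there is a triangle.
\end{proof}

Fix positional strategies $S$ in $\gm{G,H}$ and $S'$ in $\gm{H,G}$ that win from all of Mediator's winning pairs. We define a digraph $\A$ whose vertices, called \emph{states}, are the pairs $(e,h)$ with $h\in I_e$. Such a state stands for the two winning pairs $(e^-,h)$ of $\gm{G,H}$ and $(h,e^+)$ of $\gm{H,G}$. Let $e=(g,g')$, and suppose that $g$ is Eva's. The other case is dual, with the roles of $S$ and $S'$ exchanged.
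\begin{itemize}
\item Let $h$ be Eva's. Then Mediator plays at $(g',h)$. A left move of $S$ to $g''$ would give $g''\le h\le g$, hence a triangle $g,g',g''$. So $S$ makes a right move $h\to h'$. Opponents can make the same move at $(h,g)$. The successor of $(e,h)$ is $(e,h')$.
\item Let $h$ not be Eva's, so that Mediator plays at $(h,g)$, and let $S'$ make a left move $h\to h'$. Then $h$ is Adam's, and Opponents can make the same move at $(g',h)$. The successor is again $(e,h')$.
\item Let $h$ not be Eva's, and let $S'$ make a right move $g\to k$. Then $g'\le h\le k$. As there is no triangle, $k=g'$, and so $h\in B_{g'}$. We call the state \emph{final}. Its successors are the states $(e',h)$ for all core edges $e'=(g',g'')$; Opponents can indeed move from $(h,g')$ to $(h,g'')$.
\end{itemize}
By construction, a path of $\A$ determines a path of $G$, a path of $H$, a play consistent with $S$, and a play consistent with $S'$.

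\begin{proposition}\label{p:follow}
\begin{enumerate}
\item From each state $(e,h)$ the successors lead to a final state $(e,h')$. In particular, if $e=(u,v)$, then each $h\in I_e$ has a path to $B_v$ within $I_e$.
\item Every $B_v$ is nonempty.
\item An infinite path of $\A$ determines infinite paths of $G$ and of $H$, and these have the same winner.
\end{enumerate}
\end{proposition}

\begin{proof}
If no final state were reached, we would get two infinite plays without moves in $G$ and with the same path in $H$. This path would be won by Eva, because $S$ is winning, and by Adam, because $S'$ is. This proves (1). Statement (2) follows by induction from the initial positions.

By (1), an infinite path of $\A$ meets infinitely many final states, so its path in $G$ is infinite. Between two consecutive final states there is a move of $H$, since the sets $B_v$ are disjoint. So the path in $H$ is infinite too. If Eva wins the former, she wins the latter because $S$ is winning. If Adam wins the former, he wins the latter because $S'$ is winning.
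\end{proof}

\begin{theorem}\label{t:minusone}
If $G$ is strongly synchronizing, then $\Ent(G)-1\le\ell(G)\le\Ent(G)$.
\end{theorem}

\begin{proof}
The upper bound is trivial. For the lower bound, choose a bipartite $H\sim G$ with $\Ent(H)=\ell(G)$. Put $f(h)=v$ for $h\in B_v$. For any other $h$ that lies in some interval, let $f(h)$ be a common endpoint given by Lemma~\ref{l:star}. Then $f(I_{(u,v)})\subseteq\{u,v\}$. By Proposition~\ref{p:follow}, the function $f$ and the sets $F_v=B_v$ form a loose simulation of the core of $G$ by $H$. Theorem~\ref{t:loose} applies.
\end{proof}

\section{Construction of Hard Games}\label{s:constr}

Let $D$ be a strongly connected digraph with a root and at least one edge. We define a game $G_D$. Replace each edge $a=(u,v)$ by a path $u=a_0\to a_1\to\dots\to a_6=v$, and give $a_i$ to Adam for even $i$ and to Eva for odd $i$. Then add, for each position $g$ so far, a move to a new draw position labelled by a new variable $x_g$. The initial position is the root. All priorities are $1$ unless stated otherwise. If $K_n$ is the complete digraph with loops on $n$ vertices, then $G_{K_n}$ is the game $G_n$ of \cite{BS}, and the next lemma is proved there for this case.

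\begin{lemma}\label{l:GD}
For any choice of priorities, $G_D$ is strongly synchronizing and $\Ent(G_D)=\Ent(D)$.
\end{lemma}

\begin{proof}
The conditions on the graph are clear. Evaluate in $\{0,1\}$ with $x_v=1$ and all other variables $0$. Every position of Adam other than $v$ has value $0$. If $v$ is Adam's, then its core successors have value $0$, since they have no move to $v$; so $v$ has value $0$ too. It follows that $x_v\le k$ only if $k=x_v$, or $k=v$ is Eva's. Dually, $g\le x_v$ only if $g=x_v$, or $g=v$ is Adam's.

Now let $g\le k$ for distinct core positions. If $g$ were Eva's, then $x_g\le k$ would give $k=g$. So $g$ is Adam's, and dually $k$ is Eva's. Set $x_w=1$ exactly when $w$ is $g$ or a successor of $g$. Then $g$ has value $1$, while $k$ has value $0$ unless it is adjacent to $g$. Thus $G_D$ is strongly synchronizing.

Subdivision gives $\Ent(G_D)\le\Ent(D)$. Conversely, sending $a_1,\dots,a_6$ to the target of $a$, with $F_v=f^{-1}(v)$, is a tight simulation of $D$ by $G_D$.
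\end{proof}

\paragraph{Exact levels.}

\begin{theorem}\label{t:exact}
If every vertex of $D$ has a loop or has at most two successors, then $\ell(G_D)=\var(G_D)=\Ent(D)$. In particular, $\ell(G_n)=\var(G_n)=n$.
\end{theorem}

\begin{proof}
The priorities are constant, so every unravelling of $G_D$ into a tree game is ordered. Hence $\var(G_D)\le\Ent(D)$. Also $\Ent(K_n)=n$, since $n-1$ cops always leave a vertex free. By Theorem~\ref{t:tight}, it remains to find a tight simulation of $D$ by any bipartite $H\sim G_D$.

Write $I_{a,i}$ for the interval of the edge $(a_{i-1},a_i)$, and put
\[
J_v=\bigcup_{a\text{ enters }v}\ \bigcup_{i=2}^{6}I_{a,i},\qquad
R_u=J_u\cup\Bigl(\ \bigcup_{a\text{ leaves }u}I_{a,1}\setminus\bigcup_vJ_v\Bigr).
\]
By Lemma~\ref{l:star}, the sets $R_u$ are pairwise disjoint, and $I_{a,1}\subseteq R_u\cup J_v$ for $a=(u,v)$. Let $v$ be a successor of $u$ in $D$. Say that $h\in R_u$ \emph{sees} $v$ if some nonempty path from $h$ ends in $J_v$ and has its other vertices in $R_u$. Call $h$ \emph{full} if it sees all successors of $u$. We have three facts, the first two by Proposition~\ref{p:follow}.
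\begin{itemize}
\item[(i)] Every $h\in J_u$ is full. Indeed, $h$ has a path to $B_u$ within $J_u$. For $a=(u,v)$, this path continues within $I_{a,1}$, by at least one move, to $B_{a_1}\subseteq J_v$.
\item[(ii)] Every $h\in R_u\setminus J_u$ sees some successor of $u$, since it lies in some $I_{a,1}$.
\item[(iii)] If $h$ has a path to $h'$ within $R_u$, then $h$ sees every vertex that $h'$ sees.
\end{itemize}
Suppose that $u$ has no loop and that $h\in R_u$ is not full. Then $h$ sees exactly one vertex $v$. We say that $h$ is \emph{committed} to $v$, and put $f(h)=v$. For every other position $h$ of any $R_u$, put $f(h)=u$. Let $F_v$ consist of the full positions of $R_v$ and the positions committed to $v$. It contains $J_v$, which is nonempty.

By (iii), a position committed to $v$ has a path to $J_v$ within $F_v$. So it suffices to check the definition for a full $h\in R_u$ and an edge $(u,v)$. Take a path witnessing that $h$ sees $v$. If $u$ has no loop, cut the path at its first non-full position in $R_u$, if there is one. That position sees $v$, hence lies in $F_v$, and the earlier ones lie in $F_u$. If $u$ has a loop, then $R_u\subseteq f^{-1}(u)$ and the path needs no cutting. If moreover $v=u$, all its positions are full by (i) and (iii).
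\end{proof}

The hypothesis on $D$ cannot be dropped, and so the lower bound of Theorem~\ref{t:minusone} is optimal.

\begin{proposition}\label{p:sharp}
There is a strongly synchronizing game $G$ with $\Ent(G)=5$ and $\ell(G)=4$.
\end{proposition}

\begin{proof}
Let $D$ have the vertices $b_1,b_2,b_3,b_4,z_1,z_2,c,a,u$ and, for all $i$ and $j$, the edges
\[
b_i\to b_j,c;\qquad z_i\to z_j,c;\qquad c\to u,a;\qquad a\to u,b_2,b_3;\qquad u\to z_1,z_2,a,b_1,b_2,b_3.
\]
Let $D'$ be obtained by adding a vertex $u'$ and replacing the edges out of $u$ by
\[
u\to z_1,z_2,u';\qquad u'\to a,b_1,b_2,b_3.
\]
We check in Appendix~\ref{a:example} that $\Ent(D)\ge5$ and $\Ent(D')\le4$. In $G_D$, group the four corresponding moves out of $u$ under a new position $u'$ of Adam. By associativity of meets, the new game is equivalent to $G_D$. Its core is a subdivision of $D'$, so $\ell(G_D)\le4$. Now apply Lemma~\ref{l:GD} and Theorem~\ref{t:minusone}.
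\end{proof}

\paragraph{Entanglement versus bound variables.}
For $n\ge2$, the \emph{ladder} $D_n$ has the vertices $c_1,\dots,c_n,d_1,\dots,d_n$ and the root $c_n$. Its edges are $c_{j+1}\to c_j$ and $d_j\to d_{j+1}$ for $j<n$, the edge $d_n\to c_n$, and the \emph{rungs} $c_j\to d_j$ for $1\le j\le n$. Let $W_n$ be $G_{D_n}$ with priority $j$ at the middle position of the $j$-th rung, and priority $0$ elsewhere. Every cycle passes through $c_n$, so $\Ent(W_n)=1$.

\begin{proposition}\label{p:ladder}
$\var(W_n)\ge(n-1)/3$.
\end{proposition}

\begin{proof}
Let $H\sim W_n$ be a bipartite ordered tree game of feedback $k$, and consider its digraph of states $\A$. Repeating a nonempty closed path of $\A$ forever, Proposition~\ref{p:follow}(3) gives:
\begin{itemize}
\item[$(*)$] the highest rung used by the path has the same parity as the priority of the top of its projection to $H$.
\end{itemize}
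Let $\A_j$ be the subgraph of the states whose edge does not lie on a rung higher than $j$. Choose $X_n\supseteq X_{n-1}\supseteq\dots\supseteq X_1$, where $X_j$ is a strongly connected component of $\A_j$ with no outgoing edge in $\A_j$. This is possible because the ladder without its rungs higher than $j$ is strongly connected, and final states may continue along any edge. For the same reason, $X_j$ has a state on every core edge outside those rungs. Let $r_j$ be the top of the projection of $X_j$ to $H$. By $(*)$ its priority has the parity of $j$. So $r_j$ is a proper ancestor of $r_{j-1}$.

For $2\le j\le n$, choose a final state of $X_1$ whose edge ends in $c_j$. From there, enter the $j$-th rung and continue within $X_j$ to a state over $r_j$. Cut this path at the first state $\sigma_j$ that lies over a position outside the subtree of $r_1$, and call the resulting path $\alpha_j$. The position under $\sigma_j$ is a return active at $r_1$.

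Suppose that $\sigma_i=\sigma_j$ with $i<j$. Then $\sigma_j\in X_{j-1}$, so we can close $\alpha_j$ by a path within $X_{j-1}$ that visits a state over $r_{j-1}$. The closed path has highest rung $j$ and top $r_{j-1}$, contrary to $(*)$. Hence the $n-1$ states $\sigma_j$ are distinct. They lie over at most $k$ positions. Each vertex of the core meets at most three core edges, so by Lemma~\ref{l:star} there are at most three states over any position. Thus $n-1\le3k$.
\end{proof}

\begin{proposition}\label{p:pairs}
For all $1\le m\le n$ there is a game $G$ with $\ell(G)=m$ and $\var(G)=n$.
\end{proposition}

\begin{proof}
Let $N=3n+1$. Unfold $W_N$ from $c_N$ until $c_N$ is reached again, and replace that occurrence by a variable $z_j$ if the branch used the $j$-th rung. This gives a term $t_0$ without fixed points. Put $t_j=\theta_jz_j.t_{j-1}$ for $1\le j\le N$. Then $t_N\sim W_N$, since they have the same unfolding, up to positions with a single move, and the same winners. All cycles of $t_j$ pass through the root of $t_0$, so $\ell(t_j)\le1$. Moreover
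\[
\var(t_0)=0,\qquad \var(t_j)\le\var(t_{j-1})+1,\qquad \var(t_N)\ge n.
\]
Hence $\var(t_j)=n$ for some $j$. With new variables $y,y'$, let $G=(y\wedge G_m)\vee(y'\wedge t_j)$. Meets, joins, and substitution of $\top$ and $\bot$ preserve every $\LL_k$ and every $\VV_k$. Both $G_m$ and $t_j$ are obtained from $G$ by such substitutions. So each invariant of $G$ is the maximum of its values on $G_m$ and $t_j$.
\end{proof}

\section{Three Free Variables}\label{s:three}

We need a standard property of fixed points, proved in Appendix~\ref{a:fibre}. A map is \emph{complete} if it preserves all joins and meets, including the empty ones.

\begin{lemma}\label{l:fibre}
Let $\pi:N\to M$ be a complete map of complete lattices. Let $\Phi:N^{d+1}\to N$ and $\Psi:M^{d+1}\to M$ be monotone, with $\pi\circ\Phi=\Psi\circ\pi^{d+1}$. Let $y$ and $m$ be their nested fixed points, for the same sequence of operators. Then $\pi(y)=m$, and $y$ is also the nested fixed point of the restriction of $\Phi$ to the interval $\pi^{-1}(m)$.
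\end{lemma}

In particular, complete maps preserve the values of games.

Whitman proved that the free lattice on three generators $y_1,y_2,y_3$ contains a free lattice on $k$ generators for every $k$ \cite{Whit}, \cite[\S1.6]{FJN}. Fix $k\ge2$, and let $p_1,\dots,p_k$ be lattice terms for these generators. Let $M$ be a complete lattice that contains the free lattice on $y_1,y_2,y_3$ as a sublattice, such as its MacNeille completion. In $M$ we have
\begin{equation}\label{e:indep}
p_i\not\le\bigvee_{j\ne i}p_j,\qquad \bigwedge_{j\ne i}p_j\not\le p_i\qquad(1\le i\le k).
\end{equation}
For a game $G$ with free variables among $x_1,\dots,x_k$, let $G[p]$ be obtained by substituting $p_i$ for each $x_i$.

\begin{theorem}\label{t:three}
$\ell(G[p])=\ell(G)$ and $\var(G[p])=\var(G)$.
\end{theorem}

\begin{proof}
Substituting terms without fixed points increases neither invariant. Conversely, let $H\sim G[p]$ be a tree game. After replacing other variables by $\bot$, we may assume that its free variables are among $y_1,y_2,y_3$. Let $m_h$ be the value of the position $h$ in $M$.

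We define a game $H'$. Each draw position of $H$ becomes a position of Eva with priority $0$ and no moves. Each position $h$ is then replaced by a path $h^\wedge\to h^\vee\to h$. The position $h^\wedge$ is Adam's, $h^\vee$ is Eva's, and both have the priority of $h$. The moves that entered $h$ now enter $h^\wedge$. We add a move from $h^\wedge$ to a new leaf $x_i$ whenever $m_h\le p_i$, and from $h^\vee$ to a new leaf $x_i$ whenever $p_i\le m_h$. The tree game $H'$ has the same feedback as $H$, and it is ordered if $H$ is. So it suffices to prove $H'\sim G$.

Fix a complete lattice $L$ and values $\xi_i\in L$ for the $x_i$. For $m\in M$ put
\[
\lo(m)=\bigvee\{\xi_i\mid p_i\le m\},\qquad \hi(m)=\bigwedge\{\xi_i\mid m\le p_i\}.
\]
Both maps are monotone, and $\lo\le\hi$ because the $p_i$ form an antichain. In the spirit of Day's doubling construction \cite{Day}, consider
\[
N=\{(l,m)\in L\times M\mid \lo(m)\le l\le\hi(m)\}
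\]
with the product order. This is a complete lattice. The join of a family $(l_s,m_s)$ is $(\lo(m)\vee\bigvee l_s,\,m)$ with $m=\bigvee m_s$, and meets are dual. The projection $N\to M$ is therefore complete. We evaluate $G[p]$ and $H$ in $N$, giving $y_j$ the value $(\lo(y_j),y_j)$.

\emph{The value of $G[p]$.} The only element of $N$ over $p_i$ is $\zeta_i=(\xi_i,p_i)$, so the term $p_i$ has value $\zeta_i$. Let $N_0$ be the set of those $z\in L\times M$ such that, for every $i$,
\[
\Bigl(\zeta_i\le z\ \text{ or }\ z\le\bigvee_{j\ne i}\zeta_j\Bigr)\quad\text{and}\quad
\Bigl(z\le\zeta_i\ \text{ or }\ \bigwedge_{j\ne i}\zeta_j\le z\Bigr),
\]
the operations being those of $L\times M$. The union of a principal filter and a principal ideal is closed under all joins and meets. Hence so is $N_0$, and it contains each $\zeta_j$. If $(l,m)\in N_0$ and $p_i\le m$, then \eqref{e:indep} forces $\zeta_i\le(l,m)$, so $\xi_i\le l$. Together with the dual argument, this gives $N_0\subseteq N$. The inclusions of $N_0$ into $N$ and into $L\times M$ are then both complete. So $G$ has the same value at $(\zeta_i)_i$ in all three lattices. Hence the first coordinate of the value of $G[p]$ in $N$ is the value of $G$ in $L$.

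\emph{The value of $H$.} By Lemma~\ref{l:fibre}, the values of the positions of $H$ in $N$ can be computed in the fibre over $(m_h)_h$. We identify this fibre with the product $Q$ of the intervals $[\lo(m_h),\hi(m_h)]$ of $L$. Let $\Phi^0$ be the operator of $H$ in $L$ when $y_1,y_2,y_3$ have value $\bot$. By the description of joins and meets in $N$, the operator of $H$ in $N$ restricts on $Q$ to
\[
\Phi'_h=\hi(m_h)\wedge\bigl(\lo(m_h)\vee\Phi^0_h\bigr).
\]
This formula makes sense for all arguments in $L$ and always takes values in $Q$. So its nested fixed point is the same whether it is computed over $Q$ or over $L$. Now $\Phi'$ is the system of $H'$ after elimination of the unknowns for $h^\vee$, $h$ and the leaves. Hence the first coordinate of the value of $H$ in $N$ is the value of $H'$ in $L$.

Since $H\sim G[p]$, the games $G$ and $H'$ have the same value in $L$. As $H'$ does not depend on $L$ or on the $\xi_i$, we conclude that $H'\sim G$.
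\end{proof}

\section{Deciding the Hierarchy}\label{s:dec}

The games in a level $\LL_n$ may use arbitrarily many priorities, so they cannot be encoded directly over a finite alphabet. We remove the priorities by a peeling argument, of the kind used to characterize parity conditions in \cite{Zie}.

\begin{lemma}\label{l:peel}
Let $\mathcal P$ and $\mathcal Q$ be families of nonempty subsets of a finite set $V$. The following are equivalent.
\begin{enumerate}
\item Some $\rho:V\to\mathbb N$ has an even maximum on every member of $\mathcal P$ and an odd maximum on every member of $\mathcal Q$.
\item No nonempty subset of $V$ is both a union of members of $\mathcal P$ and a union of members of $\mathcal Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a set violating (2), the maximum of $\rho$ would be both even and odd. Conversely, assume (2) and use induction on $|V|$. If $V$ is nonempty, then by (2) some $v\in V$ belongs to no member of one of the two families, say $\mathcal Q$. Delete $v$ and the members that contain it, apply the induction hypothesis, and give $v$ an even priority larger than all the others.
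\end{proof}

\begin{theorem}\label{t:dec}
Given $G$ and $n$, it is decidable whether $G\in\LL_n$ and whether $G\in\VV_n$.
\end{theorem}

\begin{proof}
We may assume that $G$ is bipartite. By Lemma~\ref{l:tree} we are looking for a bipartite tree game $H\sim G$ of feedback at most $n$, and we may assume that its free variables are among those of $G$. Forgetting its priorities, encode $H$ as a finite labelled tree. The label of a node gives its owner or its variable, its colour in $\{1,\dots,n\}$ if it is a return, and the colours of the targets of its back edges. The alphabet is finite. The moves of $H$, and the set of valid encodings, are MSO-definable.

A move of $\gm{G,H}$ is determined by a node of $H$ and a bounded amount of further information. For a left move this is the move of $G$. For a right move it is the position of $G$, together with a colour in the case of a back edge; a tree edge is represented by its target. So MSO formulas can quantify over sets of moves, and can express reachability and strong connectivity for them.

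A positional strategy $S$ is a set of moves. We require that, at each pair reachable along $S$ from the initial pair, $S$ contain exactly one move if Mediator plays, and all moves if Opponents play. Mediator then loses no finite play. A \emph{circuit} of $S$ is a nonempty strongly connected set of reachable moves of $S$. The circuits are exactly the sets of moves that occur infinitely often in some play consistent with $S$. Call a circuit \emph{critical} if it has no move of $G$, or if the largest priority of the sources of its moves of $G$ is even. The \emph{trace} of a circuit is the set of sources of its moves of $H$. Then $S$ is winning if and only if every critical circuit has a nonempty trace whose largest priority is even.

Dually, call a circuit of a strategy $S'$ in $\gm{H,G}$ critical if it has no move of $G$, or if the largest priority of the sources of those moves is odd. Then $S'$ is winning if and only if every critical circuit has a nonempty trace whose largest priority is odd. All these notions, except the largest priority of a trace, are MSO-definable and independent of the priorities of $H$.

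By Theorem~\ref{t:complete} and the existence of positional strategies, an encoding admits priorities with $H\sim G$ if and only if there are $S$ and $S'$ such that:
\begin{itemize}
\item all their critical circuits have nonempty traces;
\item the family $\mathcal P$ of these traces for $S$, and the family $\mathcal Q$ for $S'$, satisfy condition (1) of Lemma~\ref{l:peel}.
\end{itemize}
Replacing (1) by (2) turns this into an MSO sentence, computable from $G$ and $n$. It has a finite tree as a model if and only if $G\in\LL_n$. Satisfiability of MSO over finite labelled trees is decidable \cite{TW}; trees of unbounded degree are handled by the usual binary encoding.

For $\VV_n$, record in the label of each return the parity of its priority. Every choice of parities is realized by an ordered game. A nonempty trace is the vertex set of a closed path, so its largest priority is that of its top. The winning conditions for $S$ and $S'$ are thus directly expressible in MSO.
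\end{proof}

We can now state the main result.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item For every $n\ge1$, the games $G_n$ and $G_n[p]$ lie in $\VV_n\setminus\LL_{n-1}$. The latter has three free variables and uses least fixed points only. In particular, $\LL_{n-1}\subsetneq\LL_n$ and $\VV_{n-1}\subsetneq\VV_n$.
\item The pairs $(\ell(G),\var(G))$ are exactly $(0,0)$ and the pairs $(m,n)$ with $1\le m\le n$. Each of them is attained with three free variables. A game with at most two free variables has the pair $(0,0)$.
\item The functions $\ell$ and $\var$ are computable.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) follows from Theorems~\ref{t:exact} and~\ref{t:three}.

For (2), we always have $\ell\le\var$, and $\ell(G)=0$ implies $\var(G)=0$ because an acyclic game unravels to a term without fixed points. The pairs listed are attained by Proposition~\ref{p:pairs} and Theorem~\ref{t:three}. For any two elements of a complete lattice, there is a complete map from the free bounded lattice $\{\bot,x\wedge y,x,y,x\vee y,\top\}$ that sends $x$ and $y$ to them. Hence a game with free variables among $x,y$ is equivalent to its value in this six-element lattice.

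For (3), every game is equivalent to a $\mu$-term \cite{AN}, so it suffices to apply Theorem~\ref{t:dec} for $n=0,1,2,\dots$ in turn.
\end{proof}

\appendix
\section{Appendix: remaining proofs}

\subsection{The digraphs of Proposition~\ref{p:sharp}}\label{a:example}

Put $B=\{b_1,b_2,b_3\}$, $K=B\cup\{b_4\}$ and $Z=\{z_1,z_2\}$.

\paragraph{Thief beats four cops on $D$.}
We show that, from a free vertex of $K$, Thief can either play forever or come back to a free vertex of $K$. He stays in $K$ until all four of its vertices are occupied. Then he moves to $c$, next to $u$, and from there on he alternates between $a$ and $u$. If a cop leaves some $b_i\in B$ during this time, Thief goes to $b_i$. He does so directly if he is at $u$, and otherwise through $u$, which is free.

So assume that $B$ stays occupied. He keeps alternating until he is to move from $u$ and the fourth cop is at $a$ or at $u$. He then enters $Z$ and stays there until both its vertices are occupied. At that time at most two other vertices are occupied, and they lie both in $B\cup\{a\}$ or both in $B\cup\{u\}$. If $u$ is free, he goes through $c$ and $u$ to a free vertex of $B$. If $u$ is occupied, then $a$ and one of $b_2,b_3$ are free, and he goes there through $c$ and $a$.

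\paragraph{Four cops win on $D'$.}
If Thief enters $Z$ while $c$ is occupied, then two other cops catch him, since $c$ is the only exit from $Z$. We may assume that he avoids this. Every cycle disjoint from $K$ meets $\{c,u,z_1,z_2\}$. By occupying these vertices as he visits them, Cops catch him or force him into $K$, and then all retire.

From now on a cop lands on each vertex of $B$ that Thief visits, and stays there. While $B$ is not fully occupied, there are at least two spare cops, who retire whenever a new vertex of $B$ is visited. One of them lands on $b_4$ and on $c$ when Thief is there, and the other lands on $u$. Thief can leave $K$ only through $c$, and he cannot enter $Z$ afterwards. So he is caught unless he visits a new vertex of $B$. Thus we may assume that $B$ becomes fully occupied.

The fourth cop now lands on $b_4$, if Thief goes there, and then on $c$. Thief must reach $u$, possibly through $a$, and then $u'$. The cop at $c$ moves to $u'$. Thief must go to $a$, and the cop at $b_1$ moves there. The occupied set is now $\{u',a,b_2,b_3\}$, so Thief must go to $u$ and then into $Z$. The cops at $b_2$ and $b_3$ move to the vertices of $Z$ as he visits them, which forces him to $c$. One of these two cops then moves to $c$. With $u'$, $a$ and $c$ occupied, Thief must go to $u$ and into $Z$, where he is caught.

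\subsection{Proof of Lemma~\ref{l:fibre}}\label{a:fibre}

Let first $d=0$. The map $\pi$ commutes with the transfinite iterations that compute $y$ and $m$, so $\pi(y)=m$. The fibre $\pi^{-1}(m)$ is closed under nonempty joins and meets, so it is an interval, and $\Phi$ maps it into itself. The least (or greatest) fixed point $y$ of $\Phi$ lies in the fibre. Hence it is also the least (or greatest) fixed point of the restriction.

For $d>0$, let $\phi(Y)$ and $\psi(Y')$ be the nested fixed points of $\Phi$ and $\Psi$ in their first $d$ arguments, when the last argument is $Y$ and $Y'$ respectively. By induction, $\pi\circ\phi=\psi\circ\pi$. By the case $d=0$, we get $\pi(y)=m$, and $y$ is the $\theta_d$-fixed point of the restriction of $\phi$ to $\pi^{-1}(m)$. For $Y$ in this fibre we have $\psi(\pi(Y))=\psi(m)=m$. So, by induction again, $\phi(Y)$ can itself be computed within $\pi^{-1}(m)$. \qed

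\end{document}
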